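\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mt}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{\LARGE The sharp bound for traveling salesman tours through
vertices of quasi-uniform triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A conjecture going back to Fejes T\'oth says that any $n$ points of the
unit square lie on a tour of length at most
$((4/3)^{1/4}+o(1))\sqrt n$, which is the value for the triangular
lattice. We prove this bound, with an error term $O(1)$, for the vertices
of any triangulation of the plane whose edge lengths are within a factor
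$6/5$ of each other. In particular, the triangular lattice is, up to an
additive constant, a local maximizer of the length of the shortest tour:
all of its points may be moved at once, each by up to $1/22$ of the
spacing. We also obtain the sharp constant for triangulations by almost
equilateral triangles of unrestricted sizes. The conjecture for arbitrary
sets is not settled here.
\end{abstract}

{\small \noindent{\bf Keywords.} Delaunay triangulation, strip method,
traveling salesman problem, triangular lattice, worst-case bound}

{\small \noindent{\bf 2020 Mathematics Subject Classification.}
Primary: 52C10; Secondary: 05C45, 52C15, 90C27}

\section{Introduction}

This paper is concerned with the following question: how long can the
shortest tour through $n$ points of the unit square be? The question goes
back to Fejes T\'oth \cite{Fej40}. Upper bounds were found by Verblunsky
\cite{Ver51}, Few \cite{Few55}, and Karloff \cite{Kar89}, see also
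\cite{SRP83}. Their constructions start by cutting the square into
parallel strips. Tours through points of lattices are studied in
\cite{Pau16}, and related problems in higher dimensions are discussed in
\cite{BCD23}.

We first fix the terminology. For a finite set $X\subset\mathbb{R}^2$,
let $L(X)$ be the least length of a closed polygonal line passing through
all points of $X$. Denote by $L_n$ the maximum of $L(X)$ over $n$-point
subsets of $[0,1]^2$. A triangular lattice with a small spacing $a$ has
$n=2/(\sqrt3a^2)+O(1/a)$ points in the unit square, and each tour through
them has length at least $na$. Therefore
\begin{equation}\label{E:Lower}
L_n\ge\kappa\sqrt n-O(1),\qquad\hbox{where}\quad
\kappa:=(4/3)^{1/4}=1.0745\dots
\end{equation}
The conjecture, usually attributed to Fejes T\'oth, is that
$L_n/\sqrt n\to\kappa$.

By a \emph{triangulation} we mean a locally finite family $\mt$ of
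non-degenerate closed triangles with connected union, such that any two
of them are disjoint, or meet in a common vertex, or meet in a common
side. Sides of the triangles are called \emph{edges}, and $|e|$ stands
for the length of an edge $e$. An edge is \emph{inner} if it belongs to
two triangles. The \emph{area} of a finite triangulation is the area of
its union, and its \emph{perimeter} is the total length of the edges
which are not inner.

There are several reasons to be interested in the conjecture:

(1) The number $L_n$ is the best guarantee for the length of a route
which can be given before the positions of the sites are known.

(2) If the points of an $n$-point set $X$ are at mutual distances at
least $a$, then $L(X)\ge na$. So the conjecture strengthens Thue's
theorem on the densest packing of equal discs.

(3) In contrast with packing problems, it calls for a single connected
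object, visiting every point, whose construction loses nothing on the
lattice. Example \ref{X:Perturb} shows that this is an issue even for
very small perturbations of the lattice.
\medskip

The closest earlier results are the following two. The first one is the
best published upper bound known to us.

\begin{theorem}[\cite{Kar89}]\label{T:Karloff}
For every $n$, one has $L_n\le0.984\sqrt{2n}+11$.
\end{theorem}

\begin{theorem}[\cite{SS89}]
The sequence $L_n/\sqrt n$ converges.
\end{theorem}

Our main result replaces the constant $0.984\sqrt2=1.391\dots$ by the
conjectured one for two classes of sets.

\begin{theorem}\label{T:Main}
Let $\mt$ be a finite triangulation of area $A$ and perimeter $P$, whose
vertex set $X$ has $n$ elements. Suppose that one of the following
conditions holds:
\begin{enumerate}[{\bf (a)}]
\item the ratio of the lengths of any two edges of $\mt$ is at most
$6/5$;
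\item the ratio of the lengths of any two sides of the same triangle of
$\mt$ is at most $1+10^{-6}$.
\end{enumerate}
Then
\[L(X)\le\kappa\sqrt{nA}+3P.\]
\end{theorem}

Condition {\bf (a)} does not prescribe the combinatorial type of $\mt$:
for instance, it allows interior vertices of degrees $5$ and $7$.
Condition {\bf (b)} puts no bound on the ratio of the largest triangle to
the smallest one. For the unit square we get:

\begin{theorem}\label{T:Square}
There is an absolute constant $C$ with the following property. Consider a
triangulation of the whole plane whose edge lengths lie in $[a,6a/5]$ for
some $a>0$. If $X$ is the set of its vertices lying in $[0,1]^2$ and
$n=|X|$, then $L(X)\le\kappa\sqrt n+C$.
\end{theorem}

The example leading to \eqref{E:Lower} shows that Theorem \ref{T:Square}
is sharp up to the value of $C$.

\begin{remark}
These results fall short of the full conjecture, and they do not lower
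the constant of Theorem \ref{T:Karloff} for arbitrary sets. Lemma
\ref{L:Key} below applies to every finite triangulation, but it contains
an error term which in general may be too large. Our tours are
built from edges of the triangulation, and even a Delaunay triangulation
need not be Hamiltonian \cite{Dil87}.
\end{remark}

\begin{remark}
The proof is a randomized version of the strip method. Its main point is
that strips with a random direction and a random offset use an edge with
expected multiplicity exactly $1-(\alpha+\alpha')/\pi$, where $\alpha$
and $\alpha'$ are the angles opposite to the edge, whatever the width of
the strips within a certain range. The weights themselves are not new.
For a Delaunay triangulation they are, up to the factor $\pi$, the
exterior dihedral angles in Rivin's characterization of ideal polyhedra
\cite{Riv96}. Their relation to Hamiltonian cycles was used by
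Dillencourt and Smith \cite{DS96} to prove that certain graphs are
inscribable. We also use the standard description of a planar flow by a
potential on the faces, see \cite{Has81}.
\end{remark}

\begin{example}\label{X:Perturb}
Move each point of a triangular lattice with spacing $d$ by at most
$d/22$, in an arbitrary way. Then Theorem \ref{T:Square} applies to the
resulting set.
\end{example}

Indeed, if the points are moved to their new positions linearly, the
lengths of the lattice edges remain in $[10d/11,12d/11]$. No triangle
degenerates, and we obtain a triangulation of the plane with
$a=10d/11$. Note that one cannot get the bound by following the rows of
the lattice. If the displacements are independent and uniform in a small
disc, then, by Jensen's inequality, the expected length of a lattice edge
is strictly larger than $d$, while the density of the set is unchanged.
So the rows give a constant larger than $\kappa$, however small the disc
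is in comparison with $d$.

\section{Proofs of Theorems \ref{T:Main} and \ref{T:Square}}

Let $\mt$ be any finite triangulation, and let a positive number
$w(\Delta)$, called the \emph{width} of $\Delta$, be assigned to each
$\Delta\in\mt$. We say that an edge is \emph{regular} if it is inner, the
two triangles containing it have the same width $w$, and all sides of
these two triangles have lengths in $[5w/6,w]$. All other edges are
\emph{irregular}. Denote by $r(\Delta)$ the inradius of $\Delta$. Both
theorems will be derived from the next lemma.

\begin{lemma}\label{L:Key}
Let $X$ be the vertex set of a finite triangulation $\mt$. For any choice
of the widths,
\[L(X)\le\sqrt3\sum_{\Delta\in\mt}r(\Delta)+3I,\]
where $I$ is the total length of the irregular edges.
\end{lemma}

\begin{proof}
The vertices and edges of $\mt$ form a connected plane graph $G$. Its
faces are the triangles of $\mt$ and the components of the complement of
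their union. We shall choose random multiplicities for the edges of $G$
so that the resulting multigraph on $X$ is connected and has even
degrees. Such a multigraph has an Euler tour, so its length is at least
$L(X)$. After that we estimate its expected length.

Let $\nu$ be a uniformly distributed unit vector, and let $t$ be
uniformly distributed in $[0,1)$ and independent of $\nu$. We regard
$\nu$ as the upward direction and write $y(p)=\langle p,\nu\rangle$. The
words ``left'', ``right'', ``above'', and ``below'' refer to this choice.
Discarding finitely many $\nu$, we assume that no two points of $X$ are
on the same vertical line. Then each triangle has a left, a right, and a
\emph{middle} vertex. If $v$ is the middle vertex of $\Delta$, we put
\begin{equation}\label{E:Height}
H(\Delta)=\begin{cases}
\dfrac{y(v)}{w(\Delta)}+\dfrac12
 &\hbox{ if $v$ is below the opposite side of $\Delta$,}\\[3mm]
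\dfrac{y(v)}{w(\Delta)}-\dfrac12
 &\hbox{ if $v$ is above the opposite side of $\Delta$.}
\end{cases}
\end{equation}
Give each triangle $\Delta\in\mt$ the integer label
$\lfloor H(\Delta)+t\rfloor$, and give all other faces of $G$ the label
$0$. For an edge $e$, let $\mu(e)$ be the label of the face above $e$
minus the label of the face below $e$.
\medskip

Our first goal is to show that $\mu(e)\ge0$ for every regular edge
$e=uv$. Let $\Delta^+=uvp$ and $\Delta^-=uvq$ be the triangles above and
below $e$, and let $w$ be their common width. It suffices to prove that
\begin{equation}\label{E:Monotone}
H(\Delta^+)\ge H(\Delta^-).
\end{equation}
Both triangles are acute, because $(6/5)^2<2$.

If $p$ is the middle vertex of $\Delta^+$, then
$H(\Delta^+)=y(p)/w-1/2$. In this case the downward ray from $p$ lies in
the acute angle $upv$, whence $y(p)>\max\{y(u),y(v)\}$. If $p$ is not the
middle vertex, then $H(\Delta^+)$ is equal to $y(u)/w+1/2$ or
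$y(v)/w+1/2$. Likewise, either $q$ is the middle vertex of $\Delta^-$,
and then $H(\Delta^-)=y(q)/w+1/2$ and $y(q)<\min\{y(u),y(v)\}$, or else
$H(\Delta^-)$ is equal to $y(u)/w-1/2$ or $y(v)/w-1/2$. We distinguish
three cases:
\begin{enumerate}[{\bf (i)}]
\item neither $p$ nor $q$ is the middle vertex of its triangle;
\item exactly one of them is;
\item both of them are.
\end{enumerate}

In Case {\bf (i)}, we have
\[H(\Delta^+)-H(\Delta^-)\ge1-\frac{|y(u)-y(v)|}{w}\ge1-\frac{|e|}{w}
\ge0.\]

In Case {\bf (ii)}, the number $w(H(\Delta^+)-H(\Delta^-))$ is equal to
$y(p)-y(z)$ if $p$ is the middle vertex, and to $y(z)-y(q)$ if $q$ is,
where $z\in\{u,v\}$. It is positive by the inequalities noted above.

In Case {\bf (iii)}, we have to show that
$\langle p-q,\nu\rangle\ge w$. After scaling, we may assume that $w=6/5$,
so that the five edges have lengths in $[1,6/5]$. Let $J$ be the set of
unit vectors lying both in the closed convex cone spanned by $p-u$ and
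$p-v$, and in the closed convex cone spanned by $u-q$ and $v-q$. Then $J$
is an arc containing $\nu$. As the cones are acute, for $\xi\in J$ one
has
\[\langle p-q,\xi\rangle=\langle p-v,\xi\rangle+\langle v-q,\xi\rangle>0.\]
Thus $\langle p-q,\xi\rangle$ is a concave function of the polar angle of
$\xi\in J$, and it attains its minimum at an endpoint of $J$. By
symmetry, we may assume that this endpoint is $(p-v)/|p-v|$. Put
$b=|p-v|$ and $b'=|q-v|$, and let $\beta$ and $\beta'$ be the angles of
$\Delta^+$ and $\Delta^-$ at $v$. We obtain
\begin{equation}\label{E:Span}
\langle p-q,\nu\rangle\ge b-b'\cos(\beta+\beta').
\end{equation}

The function $F(a,b)=(a^2+b^2-1)/(2ab)$ is symmetric, and
$\partial F/\partial a=(a^2-b^2+1)/(2a^2b)$ is positive on $[1,6/5]^2$.
Let $\delta=5(b-1)/12$, so that $0\le\delta\le1/12$. By the law of
cosines,
\[\cos\beta\le F(6/5,b)=\frac{11}{60b}+\frac{5b}{12}\le\frac35+\delta,
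\qquad \cos\beta'\le F(6/5,6/5)=\frac{47}{72}<\frac23.\]
Both cosines are positive. Since $(3/5+\delta)^2+(4/5-\delta)^2\le1$ and
$(47/72)^2+(3/4)^2<1$, it follows that $\sin\beta\ge4/5-\delta$ and
$\sin\beta'>3/4$. Hence
\[-\cos(\beta+\beta')\ge\frac34\left(\frac45-\delta\right)
-\frac23\left(\frac35+\delta\right)=\frac15-\frac{17}{12}\,\delta>0.\]
Using $b=1+12\delta/5$ and $b'\ge1$ in \eqref{E:Span}, we get
\[\langle p-q,\nu\rangle\ge1+\frac{12}5\,\delta+\frac15
-\frac{17}{12}\,\delta\ge\frac65.\]
This proves \eqref{E:Monotone}.
\medskip

Now we define a multigraph $M$ with vertex set $X$. A regular edge $e$ is
taken $\mu(e)$ times. An irregular edge $e$ is taken once if $\mu(e)$ is
odd, and twice if $\mu(e)$ is even. When we go around a vertex of $G$,
the label changes by $\pm\mu(e)$ at each edge $e$ which we cross, and the
total change is $0$. Therefore all degrees in $M$ are even.

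To see that $M$ is connected, let $K$ be a component of $M$, and let $v$
be the leftmost vertex of $K$. Suppose first that $G$ has edges going
from $v$ to the left, and list them as $e_1,\dots,e_k$ in their angular
order, from bottom to top. None of them is in $M$. So they are all
regular, and $\mu(e_i)=0$ for every $i$. It follows that there are
triangles $\Delta_0,\dots,\Delta_k\in\mt$ of the same width $w$ such that
$\Delta_{i-1}$ is below $e_i$ and $\Delta_i$ is above $e_i$. The angle of
$\Delta_k$ at $v$ is less than $\pi$, so the second side of this angle
goes to the right, and the angle contains the upward direction. Thus $v$
is the middle vertex of $\Delta_k$, and $H(\Delta_k)=y(v)/w+1/2$. In the
same way, $H(\Delta_0)=y(v)/w-1/2$. Consequently,
\[\sum_{i=1}^k\mu(e_i)=\lfloor H(\Delta_k)+t\rfloor
-\lfloor H(\Delta_0)+t\rfloor=1,\]
which is a contradiction.

Hence no edge of $G$ goes from $v$ to the left. A small open half-disc to
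the left of $v$ is then contained in one face of $G$, and this face is
not a triangle of $\mt$. Its boundary contains $v$, consists of irregular
edges, and is connected, because $G$ is connected. So the boundary lies
in $K$. If the face were bounded, its boundary would have a vertex to the
left of $v$, contrary to the choice of $v$. Therefore every component of
$M$ contains the boundary of the unbounded face, and $M$ is connected. We
conclude that, for almost all $\nu$ and all $t$,
\begin{equation}\label{E:Euler}
L(X)\le\sum_{e~{\rm regular}}\mu(e)|e|+2I.
\end{equation}

Next, we compute the expectation of $\mu(e)$. For a side $e$ of a
triangle $\Delta$, let $\alpha(\Delta,e)$ be the opposite angle. For
every edge $e$, put
\[\omega(e)=\sum_{\Delta\in\mt,~\Delta\supset e}
\left(\frac12-\frac{\alpha(\Delta,e)}{\pi}\right).\]
We claim that
\begin{equation}\label{E:Mean}
\mathbb{E}\,\mu(e)=\omega(e)\quad\hbox{for each regular edge }e.
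\end{equation}

Let $o$ be the midpoint of $e$, and let $w$ be the common width of the
triangles containing $e$. For each of these two triangles, put
\[\varphi_\Delta(\nu)=\pm\left(H(\Delta)-\frac{y(o)}{w}\right),\]
with the sign $+$ if $\Delta$ is above $e$, and the sign $-$ otherwise.
Since $\int_0^1\lfloor h+t\rfloor\,dt=h$ for all real $h$, the average of
$\mu(e)$ over $t$ is the sum of the two numbers $\varphi_\Delta(\nu)$. So
it remains to show that the average of $\varphi_\Delta$ over the unit
circle is $1/2-\alpha(\Delta,e)/\pi$.

Choose fixed Cartesian coordinates with the origin at $o$, in which the
endpoints of $e$ are $u=(-|e|/2,0)$ and $v=(|e|/2,0)$, and the third
vertex $p$ of $\Delta$ has a positive second coordinate. Let
$\beta,\gamma,\alpha$ be the angles of $\Delta$ at $u,v,p$, respectively.
By \eqref{E:Height}, we have $\varphi_\Delta(-\nu)=\varphi_\Delta(\nu)$.
So we may average over the vectors $\nu(\theta)=(\cos\theta,\sin\theta)$
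with $0<\theta<\pi$, for which $\Delta$ is above $e$. A vertex is the
middle one exactly when the line through it parallel to $\nu$ meets the
interior of $\Delta$. Thus
\[\varphi_\Delta(\nu(\theta))=\begin{cases}
\langle u,\nu(\theta)\rangle/w+1/2&\hbox{ if }0<\theta<\beta,\\
\langle p,\nu(\theta)\rangle/w-1/2&\hbox{ if }\beta<\theta<\pi-\gamma,\\
\langle v,\nu(\theta)\rangle/w+1/2&\hbox{ if }\pi-\gamma<\theta<\pi.
\end{cases}\]
The terms $\pm1/2$ contribute $(\beta+\gamma-\alpha)/2=\pi/2-\alpha$ to
the integral over $(0,\pi)$. The vector
$\eta(\theta)=(\sin\theta,-\cos\theta)$ is a primitive of $\nu(\theta)$,
so the remaining terms contribute $1/w$ times
\[-\langle u,\eta(0)\rangle+\langle u-p,\eta(\beta)\rangle
+\langle p-v,\eta(\pi-\gamma)\rangle+\langle v,\eta(\pi)\rangle.\]
Each of these four summands vanishes. Indeed, $\eta(\theta)$ is
orthogonal to $\nu(\theta)$, while the vectors $u$, $u-p$, $p-v$, $v$ are
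parallel to $\nu(0)$, $\nu(\beta)$, $\nu(\pi-\gamma)$, $\nu(\pi)$,
respectively. Dividing by $\pi$, we obtain \eqref{E:Mean}.
\medskip

Note that $\omega(e)>-1$ for every edge. Taking expectations in
\eqref{E:Euler}, we get
\begin{equation}\label{E:Weights}
L(X)\le\sum_{e~{\rm regular}}\omega(e)|e|+2I\le\sum_e\omega(e)|e|+3I,
\end{equation}
where the last sum is over all edges. Consider a triangle with sides
$a,b,c$, opposite angles $\alpha,\beta,\gamma$, and inradius $r$. Its
contribution to this sum is
\[\begin{split}
&\frac{a(\beta+\gamma-\alpha)+b(\gamma+\alpha-\beta)
+c(\alpha+\beta-\gamma)}{2\pi}\\
&\qquad=\frac{\alpha(b+c-a)+\beta(c+a-b)+\gamma(a+b-c)}{2\pi}\\
&\qquad=\frac r\pi\left(\alpha\cot\frac\alpha2+\beta\cot\frac\beta2
+\gamma\cot\frac\gamma2\right).
\end{split}\]
The function $x\cot x$ is concave on $(0,\pi/2)$, since its second
derivative is $2(x\cot x-1)/\sin^2x$. By Jensen's inequality, the
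contribution is at most $r\cot(\pi/6)=\sqrt3\,r$. Together with
\eqref{E:Weights}, this proves the lemma.
\end{proof}

We turn to the main theorem.

\begin{proof}[Proof of Theorem \ref{T:Main}]
Let $m$ be the number of triangles in $\mt$. Adding up their angles, we
see that $m\le2n$. Denote by $s(\Delta)$ the side of the equilateral
triangle having the same area as $\Delta$, and define $s_0>0$ by
\[ms_0^2=\sum_{\Delta\in\mt}s(\Delta)^2=\frac{4A}{\sqrt3}.\]
The area of a triangle with angles $\alpha,\beta,\gamma$ and inradius $r$
is $r^2(\cot\frac\alpha2+\cot\frac\beta2+\cot\frac\gamma2)$, which is at
least $3\sqrt3\,r^2$ by convexity. Thus
$\sqrt3\,r(\Delta)\le s(\Delta)/2$. Also,
$ms_0/2=(mA/\sqrt3)^{1/2}\le\kappa\sqrt{nA}$. Expanding the squares in
$\sum_\Delta(s(\Delta)-s_0)^2$, we find that Lemma \ref{L:Key} implies,
for any choice of the widths,
\begin{equation}\label{E:Deficit}
L(X)\le\frac12\sum_{\Delta\in\mt}s(\Delta)+3I\le
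\kappa\sqrt{nA}-\sum_{\Delta\in\mt}\frac{(s(\Delta)-s_0)^2}{4s_0}+3I.
\end{equation}

Under condition {\bf (a)}, let the width of every triangle be the length
of the longest edge of $\mt$. Then all inner edges are regular, so $I=P$,
and the conclusion follows.
\medskip

Assume condition {\bf (b)}, and let $\ep=10^{-6}$. We shall use different
widths for triangles of different sizes, and pay for the new irregular
edges with the negative term in \eqref{E:Deficit}. The smallest angle of
a triangle $\Delta\in\mt$ is at most $\pi/3$, and the largest one lies in
$[\pi/3,\pi/2]$. Hence $s(\Delta)$ is between the lengths of the shortest
and the longest sides of $\Delta$, and all sides of $\Delta$ have lengths
in $[e^{-\ep}s(\Delta),e^{\ep}s(\Delta)]$. Put
$\sigma(\Delta)=\log(s(\Delta)/s_0)$. Then
$|\sigma(\Delta)-\sigma(\Delta')|\le2\ep$ whenever $\Delta$ and $\Delta'$
have a common side.

Choose $\tau$ uniformly at random in $[1/4,3/4]$, and define
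\[k(\Delta)=\lfloor6\sigma(\Delta)-\tau\rfloor,\qquad
w(\Delta)=s_0\exp\left(\frac{k(\Delta)+1+\tau}{6}+\ep\right).\]
Since $1/6+2\ep<\log(6/5)$, the sides of $\Delta$ have lengths in
$[5w(\Delta)/6,w(\Delta)]$. So the common side of $\Delta$ and $\Delta'$
can be irregular only if $k(\Delta)\ne k(\Delta')$. In that case the
closed interval with endpoints $6\sigma(\Delta)$ and $6\sigma(\Delta')$,
whose length is at most $12\ep$, contains a point of $\tau+\mathbb{Z}$.
This event has probability at most $24\ep$. Moreover, all points of
$\tau+\mathbb{Z}$ have absolute value at least $1/4$, and
$1/4-12\ep>6/25$. Therefore the event is possible only if both triangles
belong to
\[\mt'=\{\Delta\in\mt:~|\sigma(\Delta)|\ge1/25\}.\]
Each inner edge lies in two triangles, so
\[\mathbb{E}\,I\le P+\frac12\sum_{\Delta\in\mt'}24\ep\cdot
3e^{\ep}s(\Delta)\le P+37\ep\sum_{\Delta\in\mt'}s(\Delta).\]
Fix $\tau$ for which $I$ does not exceed the right-hand side. For
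$\Delta\in\mt'$, we have
\[\frac{(s(\Delta)-s_0)^2}{4s_0}=s(\Delta)\sinh^2\frac{\sigma(\Delta)}2
\ge\frac{s(\Delta)}{2500}>3\cdot37\ep\,s(\Delta).\]
Now \eqref{E:Deficit} gives $L(X)\le\kappa\sqrt{nA}+3P$.
\end{proof}

\begin{remark}
Under condition {\bf (a)}, the proof shows that one may subtract from the
bound the quantity
\[\sum_{\Delta\in\mt}\left(\frac{s(\Delta)}2-\sqrt3\,r(\Delta)
+\frac{(s(\Delta)-s_0)^2}{4s_0}\right).\]
It is nonnegative, and it vanishes only if all triangles are equilateral
and congruent. Inequality \eqref{E:Deficit} also allows defects. It gives
$L(X)\le(\kappa+o(1))\sqrt n$ for $n$-point subsets of the unit square
which are vertex sets of triangulations admitting widths with
$I=o(\sqrt n)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:Square}]
All implied constants below are absolute. Each triangle has diameter at
most $6a/5$ and area at least $\sqrt3a^2/4$. If $a>1$, then only $O(1)$
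triangles meet the unit square, so $n=O(1)$, and there is nothing to
prove.

Let $a\le1$, and let $\mt$ consist of the triangles meeting the unit
square. This is a finite triangulation whose vertex set contains $X$.
Denote its area, perimeter, and number of vertices by $A$, $P$, and $n'$.
Then $1\le A\le1+O(a)$. The number $m$ of its triangles is bounded above
and below by constant multiples of $a^{-2}$, and so is $n'$, because
$m/2\le n'\le3m$.

Comparing areas, we see that $O(1/a)$ triangles meet the boundary of the
square. Every vertex of $\mt$ which is not in $X$, and every edge of
$\mt$ which is not inner, belongs to one of them. Hence $P=O(1)$ and
$n'-n=O(1/a)$. It follows that
\[\sqrt{n'}-\sqrt n\le\frac{n'-n}{\sqrt{n'}}=O(1),\qquad
\sqrt{n'A}-\sqrt{n'}=O(a\sqrt{n'})=O(1).\]
By Theorem \ref{T:Main},
\[L(X)\le\kappa\sqrt{n'A}+3P\le\kappa\sqrt n+O(1).\qedhere\]
\end{proof}

\begin{small}
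\begin{thebibliography}{BCD23}

\bibitem[BCD23]{BCD23} J.~Balogh, F.\,C.~Clemen, A.~Dumitrescu, On a
traveling salesman problem for points in the unit cube,
arXiv:2310.02839.

\bibitem[Dil87]{Dil87} M.\,B.~Dillencourt, A non-Hamiltonian,
nondegenerate Delaunay triangulation, {\it Inform. Process. Lett.}
{\bf 25} (1987), 149--151.

\bibitem[DS96]{DS96} M.\,B.~Dillencourt, W.\,D.~Smith, Graph-theoretical
conditions for inscribability and Delaunay realizability,
{\it Discrete Math.} {\bf 161} (1996), 63--77.

\bibitem[Fej40]{Fej40} L.~Fejes T\'oth, \"Uber einen geometrischen Satz,
{\it Math. Z.} {\bf 46} (1940), 83--85.

\bibitem[Few55]{Few55} L.~Few, The shortest path and the shortest road
through $n$ points, {\it Mathematika} {\bf 2} (1955), 141--144.

\bibitem[Has81]{Has81} R.~Hassin, Maximum flow in $(s,t)$ planar
networks, {\it Inform. Process. Lett.} {\bf 13} (1981), 107.

\bibitem[Kar89]{Kar89} H.\,J.~Karloff, How long can a Euclidean traveling
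salesman tour be?, {\it SIAM J. Discrete Math.} {\bf 2} (1989), 91--99.

\bibitem[Pau16]{Pau16} F.~Pausinger, Bounds for the traveling salesman
paths of two-dimensional modular lattices, arXiv:1606.02978.

\bibitem[Riv96]{Riv96} I.~Rivin, A characterization of ideal polyhedra in
hyperbolic $3$-space, {\it Ann. of Math.} (2) {\bf 143} (1996), 51--70.

\bibitem[SS89]{SS89} J.\,M.~Steele, T.\,L.~Snyder, Worst-case growth
rates of some classical problems of combinatorial optimization,
{\it SIAM J. Comput.} {\bf 18} (1989), 278--287.

\bibitem[SRP83]{SRP83} K.\,J.~Supowit, E.\,M.~Reingold, D.\,A.~Plaisted,
The traveling salesman problem and minimum matching in the unit square,
{\it SIAM J. Comput.} {\bf 12} (1983), 144--156.

\bibitem[Ver51]{Ver51} S.~Verblunsky, On the shortest path through a
number of points, {\it Proc. Amer. Math. Soc.} {\bf 2} (1951), 904--913.

\end{thebibliography}
\end{small}

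\end{document}
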